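# Domain independence of the Laurent property without irreducibility or coprimeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mase proved that the Laurent property, irreducibility and coprimeness of a lattice equation, taken together, do not depend on the domain. We prove that on a torsion-free lattice the Laurent property alone is domain independent. On any lattice, the Laurent property with coprimeness is domain independent and implies irreducibility. On $\mathbb Z^r$ with $r\ge2$, irreducibility conversely implies coprimeness. Counterexamples show that these restrictions on the lattice are needed. The main tool is a prime factorization formula for all iterates on all domains. For equations of exchange type on $\mathbb Z^r$, $r\geq 2$, we also show that a finite test decides the three properties together, whereas the Laurent property alone is undecidable on $\mathbb Z^{12}$.

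## 1. Introduction

### Setting

Let $L$ be a finitely generated abelian group and $R$ a unique factorization domain with fraction field $K$. Consider
$$f_h=\Phi(f_{h-u_1},\dots,f_{h-u_N})\qquad(h\in L)\tag{1}$$
under the following assumptions.

* **(H1)** The $u_i$ are distinct, generate $L$, and satisfy no nontrivial relation with nonnegative coefficients. Put $C=\sum\mathbb Nu_i$, and write $h\le k$ if $k-h\in C$. The shift $w=u_N$ satisfies $u_i\le w$ for all $i$.
* **(H2)** $\Phi$ is a Laurent polynomial over $R$ that depends on all its variables and has at least two terms.
* **(H3)** Equation (1) can be solved for $f_{h-w}$ by a Laurent polynomial $\Psi$ over $R$.

This is the setting of Mase [M1], except that he also requires $\Phi$ and $\Psi$ to be irreducible. The abstract refers to his setting. Below, we assume irreducibility only where stated.

A *domain* (light-cone regular domain in [M1]) is a nonempty set $H\subset L$ such that $H+C\subset H$ and $\{k\in H:k\le h\}$ is finite for each $h$. Its initial boundary is $\partial H=H\setminus(H+w)$. The $f_b$ with $b\in\partial H$ are independent variables, and
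$$A_H=R[f_b^{\pm1}:b\in\partial H].$$
The equation is *Laurent* on $H$ if $f_h\in A_H$ for all $h\in H$. It is then *irreducible* on $H$ if each $f_h$ is prime or a unit, and *coprime* on $H$ if the $f_h$ are pairwise coprime.

By (H3), $\Phi$ is a Möbius function of its last variable $y$, so it has the form $\alpha y^{\pm1}+\beta$. Since $\Psi$ is a Laurent polynomial, the equation is of *exchange* or *additive* type:
$$\text{(E)}\quad f_hf_{h-w}=P_h,\qquad\qquad\text{(A)}\quad f_h=M_hf_{h-w}+B_h .$$
Here $P_h,M_h,B_h$ are nonzero Laurent polynomials $P,M,B$ evaluated at the $f_{h-u_i}$ with $i<N$, and $M$ is a unit. Call the equation *balanced* if it is of type (E), or of type (A) with $M$ of total degree $0$.

Write $\Phi[h]=\Phi(X_{h-u_1},\dots,X_{h-u_N})$, where the $X_k$ $(k\in L)$ are indeterminates, and define $P[h]$ likewise. Call the equation *non-resonant* if $\Phi[0]$ and $\Phi[k]$ are coprime whenever $k$ is incomparable with $0$. This is automatic in type (A), and also when $\Phi$ is irreducible and $L$ is torsion-free (Lemma 1).

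### Previous results

The best general result known to me is the main theorem of [M1].

> **Theorem (Mase).** Let $\Phi$ and $\Psi$ be irreducible. If (1) is Laurent, irreducible and coprime on one domain, then it has all three properties on every domain.

The caterpillar lemma of Fomin and Zelevinsky [FZ] and Hickerson's criterion (see [HHKQ, §2]) give sufficient conditions for the Laurent property. Kanki, Mase and Tokihiro [KMT] proved coprimeness for particular equations with reducible $\Phi$ on particular domains. For quad equations on $\mathbb Z^2$ satisfying certain conditions, Mase [M2] showed that movable singularity patterns are determined by basic patterns.

### New results

**Theorem A.**

1. Let $L$ be torsion-free and $\Phi$ irreducible. If (1) is Laurent on one domain, it is Laurent on every domain. This holds even without (H3). With (H3), it holds for every non-resonant equation on any $L$.
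2. Let $L$ be arbitrary and $\Phi$ possibly reducible. If (1) is Laurent and coprime on one domain, it is so on every domain. Moreover, every non-initial iterate has as many prime factors as $\Phi$, with the same multiplicities. In particular, the iterates are irreducible if $\Phi$ is.
3. Let $L=\mathbb Z^r$ with $r\ge2$. If (1) is Laurent and irreducible on one domain, it is Laurent, irreducible and coprime on every domain.

Thus the hypothesis that the iterates are irreducible can always be deleted from Mase's theorem. On $\mathbb Z^r$ with $r\ge2$, coprimeness can be deleted instead. Section 7 shows that parts 1 and 3 can fail for resonant equations on lattices with torsion, and that part 3 fails on $\mathbb Z$. Part 2 also extends the coprimeness theorem for the reducible Toda-type equations of [KMT, §3] to all domains.

The main tool needs no Laurent property. We write $\doteq$ for equality up to a unit and put $H+\infty=\emptyset$.

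**Theorem B.** Let (1) be non-resonant, with prime factorization $\Phi\doteq\prod_QQ^{m_Q}$. For each $Q$ there are a function $\sigma_Q:C\to\mathbb Z$ with $\sigma_Q(0)=m_Q$, and an element $\pi_Q\in\{\pi\in L:\pi>w\}\cup\{\infty\}$, with the following property. For every domain $H$ there are pairwise non-associate primes
$$p_{Q,k}\in A_H,\qquad k\in(H+w)\setminus(H+\pi_Q),$$
such that
$$f_h\doteq\prod_Q\prod_{k\le h}p_{Q,k}^{\ \sigma_Q(h-k)}\qquad(h\in H).\tag{2}$$

A *cut* is a domain lying between two parallel half-spaces, as defined in Section 3. Its initial values determine $f_h$ for all $h\in L$, in the past as well as the future.

**Theorem C.**

1. Suppose (1) is Laurent and coprime on one domain. If it is balanced, then on every cut all the $f_h$, $h\in L$, are pairwise coprime Laurent polynomials. If it is not balanced, then on some cut some $f_h$ is not a Laurent polynomial.
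2. Let $L=\mathbb Z^r$ with $r\ge2$, let $\Phi$ be irreducible, and let (1) be balanced. Then (1) is Laurent, irreducible and coprime on every domain if and only if it passes the following finite test: on the domain $C$, the iterates $f_h$ with $w<h\le2w$ are Laurent polynomials not divisible by $f_w$.

**Theorem D.** No algorithm decides whether an equation of type (E) on $\mathbb Z^{12}$, with $R=\mathbb Z$ and $\Phi$ irreducible, is Laurent.

Changing a domain by removing minimal points comes from [FZ, M1]. Non-resonance is analogous to coprimality of a seed in [BFZ]. The functions $\sigma_Q$ play the role of the basic patterns of [M2], and factorizations like (2) appear for particular maps in [V, HHKQ].

## 2. The Laurent property on torsion-free lattices

Call a variable *essential* in a Laurent polynomial if it occurs with at least two different exponents. A variable essential in a factor is essential in the product. After multiplication by a unit, a Laurent polynomial involves only its essential variables.

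**Lemma 1.** If $L$ is torsion-free and $\Phi$ is irreducible, then $\Phi[0]$ and $\Phi[k]$ are coprime for all $k\neq0$. Every equation of type (A) is non-resonant.

*Proof.* In the first case, a common factor would give $\Phi[0]\doteq\Phi[k]$. The finite nonempty set of indices of essential variables would then be invariant under translation by $k$, which is impossible.

In type (A), $\Phi[0]$ is prime and $X_{-w}$ is essential in it. This variable occurs in $\Phi[k]$ only if $k\le0$. ∎

The following observation is immediate from the definitions.

**(R)** If $X$ is a set of minimal elements of a domain $H$, then $H\setminus X$ is a domain with boundary $(\partial H\setminus X)\cup(X+w)$. For $x\in X$, all points strictly between $x$ and $x+w$ lie in $\partial H\setminus X$.

So $f_{x+w}$ is a nonconstant Laurent polynomial in $f_x$ over the common boundary variables. In particular, the new boundary values are again algebraically independent.

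**Proof of Theorem A(1) for torsion-free $L$ and irreducible $\Phi$, without (H3).** Let $-w$ be minimal in $H$. Then $f_0$ is a prime of $A_H$. Let $\nu^H$ be its valuation.

Let $x\ne-w$ be another minimal element, and put $H'=H\setminus\{x\}$. We claim that $\nu^H$ restricts to $\nu^{H'}$. Write $A_H=A[f_x^{\pm1}]$ and $A_{H'}=A[f_{x+w}^{\pm1}]$, where $A$ is the Laurent ring in the common variables. Then $f_0\in A$, and $f_{x+w}=\sum_j\phi_jf_x^j$ with $\phi_j\in A$.

No nonzero $\phi_j$ is divisible by $f_0$. Indeed, if at least two $\phi_j$ are nonzero, then $f_{-w}$ is essential in $f_0$ but occurs in no $\phi_j$. If only one is nonzero, Lemma 1 applies.

Hence $f_{x+w}$ remains nonconstant in $f_x$ modulo $f_0$, and so is transcendental over $A/(f_0)$. Every element of $A[f_{x+w}]$ not divisible by $f_0$ in that ring therefore has $\nu^H=0$. This proves the claim.

Given $h\in H$, remove in increasing order the finitely many $x\in H$ with $x<h$ and $x\not\ge-w$. If $h\not\ge-w$, then $h$ becomes an initial point, so $\nu^H(f_h)=0$. Otherwise the resulting domain agrees with $C-w$ below $h$, so $\nu^H(f_h)=\nu^{C-w}(f_h)$. Thus $\nu^H(f_h)$ does not depend on $H$.

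Suppose the equation is Laurent on one domain. Translate that domain so that $-w$ is minimal. Then all the numbers $\nu^H(f_h)$ are nonnegative.

Now let $H$ be any domain and $h\in H\setminus\partial H$. We use induction on $\#\{k\in H:k\le h\}$, over all domains at once. Choose a minimal $x\in H$ with $x<h$. By induction,
$$f_h\in A_{H\setminus\{x\}}\subset A_H[1/f_{x+w}].$$
By translation, the valuation of $f_h$ at the prime $f_{x+w}$ is nonnegative. Hence $f_h\in A_H$. ∎

From now on we assume (H1)–(H3).

## 3. Valuations of the generic solution

By (H1) and Gordan's theorem, there is a homomorphism $\lambda:L\to\mathbb Z$ with all $\lambda(u_i)>0$. Fix one. A *cut* is a set $U$ with $U+C\subset U$ and
$$\{\lambda\ge n\}\subset U\subset\{\lambda\ge-n\}$$
for some $n$. Every cut is a domain. For any domain $H$, the set
$$H^{(n)}=(H\cap\{\lambda\ge-n\})\cup\{\lambda\ge n\}$$
is a cut, and it agrees with $H$ below any given point once $n$ is large.

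**Lemma 2.** There are a field $F\supset K$ and a solution $(f_h)_{h\in L}$ of (1) in $F^\times$ with the following properties. The boundary values of every domain are algebraically independent. Those of every cut generate $F$. Translations of $L$ induce automorphisms of $F$.

*Proof.* In (R), $f_{x+w}$ is now a Möbius function of $f_x$. So the step (R) and its inverse take free generators of a field to free generators.

Start with indeterminates on the boundary of $\{\lambda\ge0\}$. Passing from half-space to half-space in both directions defines all the $f_h$. Any cut $U$ is reached from a half-space by finitely many steps (R), through the cuts $U\cup\{\lambda\ge j\}$. A finite subset of $\partial H$ lies in some $\partial H^{(n)}$. Finally, a translation maps the free generators of one cut to those of another, and these determine the whole solution. ∎

A *valuation* will mean a discrete valuation of $F$ with value group $\mathbb Z$. Write $O_\nu$ for its ring and $\nu(h)$ for $\nu(f_h)$. Say that $\nu$ is *visible* on a cut $U$ if it is the valuation of a prime element of $A_U$.

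**Lemma 3 (transport).** Let $U'\subset U$ be cuts, and suppose $\nu(h)=0$ on $W=U\setminus(U'+w)$. Then $\nu$ is visible on $U$ if and only if it is visible on $U'$.

*Proof.* We may assume $\nu\ge0$ on $R$. Both boundaries lie in $W$, so $A_U,A_{U'}\subset O_\nu$. Let $O_U$ and $O_{U'}$ be their localizations at the prime ideals where $\nu>0$. Since $A_U$ is a unique factorization domain, $\nu$ is visible on $U$ exactly when $O_U=O_\nu$. The same holds for $U'$.

If $h\in W\setminus\partial U$, then all $h-u_i$ lie in $W$. By induction on $\lambda(h)$, each $f_h$ with $h\in W$ lies in $O_U$, and it is a unit there because $\nu(h)=0$. Hence $O_{U'}\subset O_U$. Downward induction using $\Psi$ gives the reverse inclusion. ∎

We shall repeatedly use one instance. For $k\in U+w$, put
$$U_k=U\setminus\{h:h<k-w\}.$$
Then $k-w$ is minimal in $U_k$, and
$$U\setminus(U_k+w)=\partial U\cup\{h\in U:h<k\}.\tag{3}$$

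For the rest of this section and in Section 4, the equation is non-resonant. For a prime factor $Q$ of $\Phi$, put $Q_k=Q(f_{k-u_1},\dots,f_{k-u_N})$. This is a prime of $A_U$ whenever $k-w$ is minimal in $U$.

**Lemma 4.** The valuation $\nu_{Q,k}$ of $Q_k\in A_U$ is the same for all cuts $U$ in which $k-w$ is minimal. Moreover, $\nu_{Q,k}(h)=0$ unless $h\ge k$ or $h<k-w$.

*Proof.* Take $k=0$, and let $\nu^U$ be the valuation defined by $U$. We first show that it vanishes on $U\setminus C$.

If not, take $j$ minimal in $U\setminus C$ with $\nu^U(j)\ne0$. Then $j\in U+w$. Since $-w$ is minimal, $j<0$ is impossible, so $j$ is incomparable with $0$. By (3) and Lemma 3, $\nu^U$ is visible on $U_j$. Both $-w$ and $j-w$ are minimal in $U_j$. Thus $\nu^U$ is the valuation of the prime $Q_0\in A_{U_j}$, and this prime divides $f_j$. But $f_0$ and $f_j$ are $\Phi[0]$ and $\Phi[j]$ written in the independent boundary variables of $U_j$. This contradicts non-resonance.

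Now let $U'\subset U$, with $-w$ minimal in both. Then $C\subset U'+w$, so Lemma 3 shows that $\nu^U$ is visible on $U'$. It is positive on $Q_0$, hence equals $\nu^{U'}$. Two arbitrary such cuts are compared through their intersection.

Finally, every $h\not<-w$ belongs to a cut in which $-w$ is minimal. ∎

These arguments use $0<u_i\le w$, but not that the shifts generate $C$. They therefore apply to the reversed equation with the opposite order. The cut $U$ is then replaced by $L\setminus(U+w)$, which has the same boundary. The reversed equation is non-resonant too: in type (E) the condition is the same, and in type (A) Lemma 1 applies.

So each prime factor $Q'$ of $\Psi$ gives valuations $\mu_{Q',k}$. On every cut whose complement has $k$ as a maximal element, $\mu_{Q',k}$ is the valuation of the factor $Q'$ of $f_k$. Furthermore,
$$\mu_{Q',k}(h)=0\quad\text{unless }h\le k\text{ or }h>k+w.\tag{4}$$

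**Lemma 5.** Either $\nu_{Q,0}$ vanishes outside $C$, or $\nu_{Q,0}=\mu_{Q',-\pi}$ for some $Q'$ and some $\pi>w$. In the second case $\nu_{Q,0}(-\pi)>0$, and $\nu_{Q,0}(h)=0$ unless $h\ge0$ or $h\le-\pi$.

*Proof.* Put $\nu=\nu_{Q,0}$ and $Z=\{h<-w:\nu(h)\ne0\}$. By Lemma 4, $\nu$ vanishes outside $C\cup Z$. Suppose $Z\ne\emptyset$, and choose a maximal $j\in Z$.

Let $U$ be a cut in which $-w$ is minimal, and put $U''=U\cup\{h:h>j\}$. The set $U''\setminus(U+w)$ meets neither $C$ nor $Z$, so $\nu$ is visible on $U''$. The point $j$ is maximal in the complement of $U''$, and $\nu(j)\neq0$. Hence $\nu=\mu_{Q',j}$ for some $Q'$.

By (4), every point of $Z$ is comparable with $j$, and so is at most $j$. Take $\pi=-j$. ∎

The mirror image of Lemma 5 holds for the $\mu_{Q',0}$.

## 4. The factorization theorem

**Proof of Theorem B.** Let $\pi_Q$ be the vector of Lemma 5, or $\infty$ in its first case. Put $\sigma_Q(c)=\nu_{Q,0}(c)$ for $c\in C$, and extend $\sigma_Q$ by zero outside $C$. We first treat a cut $U$.

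Let $k\in(U+w)\setminus(U+\pi_Q)$. By Lemma 5,
$$\nu_{Q,k}(h)=\sigma_Q(h-k)\qquad(h\in U).$$
By (3) and Lemma 3, $\nu_{Q,k}$ is visible on $U$. Let $p_{Q,k}$ be its prime. These primes are distinct: $k$ is the least point of $U$ at which $\nu_{Q,k}$ is nonzero, and $Q$ is then read off on $U_k$.

Conversely, let $\nu$ be visible on $U$ and nonzero at some point of $U$. Take a minimal such point $k$. Then $k\in U+w$, and $\nu$ is visible on $U_k$ by (3). Since $\nu(k)\ne0$, we have $\nu=\nu_{Q,k}$ for some $Q$. If $\pi_Q\ne\infty$, then $\nu(k-\pi_Q)>0$, so minimality gives $k\notin U+\pi_Q$. Thus no other primes occur, and (2) holds on $U$.

For a general domain $H$, apply this to $H^{(n)}$ with $n$ large. The prime $p_{Q,k}$ occurs in $f_k$, which is a rational function of the $f_b$ with $b\in\partial H$ and $b\le k$. So $p_{Q,k}$ can be chosen in the Laurent ring of these variables. There it generates the ideal where $\nu_{Q,k}>0$. It is therefore independent of $n$ up to a unit, and (2) holds on $H$. ∎

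**Corollary 6.** A non-resonant equation is Laurent on a domain $H$ if and only if every $\sigma_Q$ is nonnegative. It is Laurent and coprime on $H$ if and only if every $\sigma_Q$ vanishes away from $0$.

*Proof.* Sufficiency is clear from (2). For necessity, let $x$ be minimal in $H$ and put $k=x+w$. Then $k\notin H+\pi_Q$. So $p_{Q,k}$ exists, and its exponent in $f_{k+c}$ is $\sigma_Q(c)$. ∎

Neither condition mentions $H$. This completes the proof of Theorem A(1).

## 5. Coprimeness and time reversal

The next lemma does not assume non-resonance.

**Lemma 7.** Let $-w$ be minimal in a cut $U$, and put $U'=U\setminus\{h:h\le0\}$. Let $\nu$ be the valuation of a prime factor of $f_0$ in $A_U$. Suppose that $\nu(h)=0$ for all $h\in U$ with $h\le w$ and $h\ne0$. If the equation is balanced, then $\nu$ is visible on $U'$.

*Proof.* We pass from $U$ to $U'$ by removing, in increasing order, the finitely many $x\in U$ with $x\le0$. Write
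$$A_U=R'[\xi_1^{\pm1},\dots,\xi_n^{\pm1}],\qquad A_{U'}=R'[\eta_1^{\pm1},\dots,\eta_n^{\pm1}],$$
where $R'$ is the Laurent ring in the common variables. By hypothesis, the $\eta_j$ are units of $O_\nu$.

Let $J=\det(\xi_i\eta_j^{-1}\,\partial\eta_j/\partial\xi_i)$. By the chain rule, $J$ is, up to sign, a product of one factor for each removed point $x$. In type (E) that factor is $-1$. In type (A) it is $M_{x+w}f_x/f_{x+w}$.

The only iterate of nonzero valuation in these factors is $f_0$. In type (A) it occurs once as $f_x$, once as $f_{x+w}$, and once in each argument of $M$. Hence
$$\nu(J)=0\ \text{ in type (E)},\qquad\nu(J)=\nu(0)\deg M\ \text{ in type (A)}.\tag{5}$$

For a balanced equation we can therefore choose $g\in A_U$ with $\nu(g)=0$ such that $J$ and all the $\eta_j$ are units of $A_U[1/g]$. By the Jacobian criterion, $A_U[1/g]$ is étale, hence flat, over $A_{U'}$.

Let $O'$ be the localization of $A_{U'}$ at the ideal where $\nu>0$. Then $O'\subset O_\nu$ is a flat local extension, so it is faithfully flat. If $a,b\in O'$ and $a/b\in O_\nu$, then $a\in bO_\nu\cap O'=bO'$. Thus $O'=O_\nu$. ∎

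**Lemma 8.** An equation that is Laurent and coprime on one domain is non-resonant.

*Proof.* By Lemma 1 we may assume type (E). Translate the domain so that $-w$ is minimal, and choose a cut $U$ that agrees with it below $2w$. By coprimeness, the valuation $\nu$ of any prime factor of $f_0\in A_U$ satisfies
$$\nu(h)=0\qquad(h\in U,\ h\le2w,\ h\ne0).\tag{6}$$
By Lemma 7, $\nu$ is also the valuation of a prime factor of $f_0=P_w/f_w$ in $A_{U'}$. Since $P[0]$ and $P[w]$ have the same number of prime factors, *every* prime factor of $P_w$ arises in this way.

Suppose a prime $q$ divides both $P[w]$ and $P[k+w]$, with $k$ incomparable with $0$. Normalize $q$ so that it involves only essential variables.

If $q\in R$, replace $k$ by $w$. Otherwise some $X_b$ occurs in both polynomials. Then $0<b<w$ and $k<b<k+w$, which gives $-w<k<w$.

In either case, (6) applies to every $h$ with $k\le h\le k+w$. Let $\nu$ be the valuation attached to the factor $q$ of $P_w$. All arguments of $P_{k+w}$ are $\nu$-units, and $q$ divides $P[k+w]$, so $\nu(P_{k+w})>0$. But $P_{k+w}=f_kf_{k+w}$ has valuation zero, a contradiction. ∎

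**Proof of Theorem A(2).** Domain independence follows from Lemma 8 and Corollary 6. It remains to show that every $\pi_Q$ is infinite, since (2) then reads $f_h\doteq\prod_Qp_{Q,h}^{m_Q}$ for $h\in H+w$.

Suppose first that the equation is balanced. By Lemmas 4 and 7, each $\nu_{Q,0}$ equals some $\mu_{Q',0}$. As $\Phi$ and $\Psi$ have equally many prime factors,
$$\{\nu_{Q,0}\}_Q=\{\mu_{Q',0}\}_{Q'}.\tag{7}$$
If $\pi=\pi_Q$ were finite, Lemma 5 and (7) would give $\nu_{Q,0}=\nu_{Q'',-\pi}$ for some $Q''$. Evaluating at $0$ gives $\sigma_{Q''}(\pi)\neq0$, contrary to Corollary 6.

Otherwise the equation is of type (A), so $\Phi$ is prime. Here we use an argument from [M1]. If $\pi$ were finite, (2) would make every $f_h$ with $h\in H+\pi$ a monomial. For $h\in H+\pi+w$, the arguments of $\Phi$ in (1) would be algebraically independent monomials, so their exponent vectors would be linearly independent. Then $f_h$ would have as many terms as $\Phi$, contradicting (H2). ∎

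**Proof of Theorem C(1).** Let the equation be balanced. Consider a valuation that is visible on a cut and nonzero at some point of $L$. By the proof of Theorem B and its mirror image, it is some $\nu_{Q,k}$ or $\mu_{Q',k}$. By (7), it is some $\nu_{Q,k}$ in either case. Since $\pi_Q=\infty$, it is positive at $k$ and zero everywhere else. This proves the first assertion.

For the second, take $U,U',\nu$ as in Lemma 7. Its vanishing hypothesis holds by coprimeness. The ring $O_\nu$ is stable under each $\partial/\partial\xi_i$, so $J\in O_\nu$. If all the $\xi_i$ lie in $A_{U'}$, then also $J^{-1}\in O_\nu$. By (5), the equation is then balanced. ∎

## 6. The lattices $\mathbb Z^r$ with $r\ge2$

In this section $L=\mathbb Z^r$ with $r\ge2$, and $\Phi$ is irreducible. The equation is non-resonant, and we drop $Q$ from the notation. The real cone spanned by $C$ is pointed and has dimension $r$. Its extreme rays span $\mathbb R^r$, and each contains some $u_i$.

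**Lemma 9.** Suppose $\pi\ne\infty$. Then
$$\sum_{c\in C}\sigma(c)z^c=\frac1{E(z)}$$
for a finite sum $E=\sum_{a\in C}E_az^a$ with integer coefficients and $E_0=1$. Every extreme ray contains a nonzero point of the support of $E$.

*Proof.* Take a cut $U$ in which $-\pi$ is minimal. Since $\sigma(0)=1$, formula (2) expresses each $p_k$, by induction, as a unit times a Laurent monomial in the $f_j$ with $j\le k$.

As $0\in U+\pi$, only primes $p_k$ with $k<0$ occur in $f_0$. The iterates involved depend only on initial values with index less than $0$. So there is a relation $\prod_af_{-a}^{E_a}=\gamma\in R^\times$, with $E_0=1$, $a\in C$ and $-a\in U$. Translating it gives
$$\prod_af_{h-a}^{E_a}=\gamma\qquad(h\in L).\tag{8}$$
For $h>0$, each $h-a$ is a non-minimal point of $U$. Hence $h-a\not\le-\pi$, and $\nu_0(h-a)=\sigma(h-a)$. Applying $\nu_0$ to (8) gives $\sum_aE_a\sigma(h-a)=0$. This proves the first assertion.

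Now take instead a cut $U$ in which $-w$ is minimal. Let $F'$ be generated over $K$ by its boundary values other than $f_{-w}$. Then $F=F'(f_{-w})$, so $F'$ is algebraically closed in $F$. In the forward evolution on $U$, the variable $f_{-w}$ is used only to compute $f_0$. By induction,
$$f_h\in F'\qquad(h\in U\setminus C,\ h\ne-w).\tag{9}$$

Let $\rho$ be an extreme ray, and put $Y=\{h\in C\cap\rho:f_h\notin F'\}$. Then $0\in Y$. We claim that $Y$ is infinite.

Otherwise, let $h$ be its farthest point, and let $u$ be the longest of the $u_i$ on $\rho$. Then $f_{h+u}\in F'$. For $u_i\ne u$, the point $h+u-u_i$ is greater than $-w$. If it lies in $C$, then by extremality it lies on $\rho$, beyond $h$. Together with (9), this shows that $f_{h+u-u_i}\in F'$ in every case. The arguments of $\Phi$ are algebraically independent, so the equation at $h+u$ makes $f_h$ algebraic over $F'$. Thus $f_h\in F'$, a contradiction.

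Choose $h\in Y$ so far out that $h-a\in U\setminus\{-w\}$ for all $a$ in the support of $E$. If no nonzero such $a$ lay on $\rho$, then $h-a\notin C$ for each of them. Then (8) and (9) would give $f_h\in F'$, which is false. ∎

We use the following theorem of Boyd [B] and Smyth [S]. *If $E\ne0$ is an integer Laurent polynomial and $\log|E|$ has mean zero on the unit torus $\mathbb T^r$, then $E=\pm z^b\prod_j\varphi_j(z^{a_j})$, where the $\varphi_j$ are cyclotomic polynomials and the $a_j\in\mathbb Z^r$ are nonzero.*

**Proof of Theorem A(3).** Let the equation be Laurent and irreducible on $H$. Irreducibility of a first iterate shows that $\Phi$ is irreducible. Put $\Delta=(H+w)\setminus(H+\pi)$. By Corollary 6 and (2),
$$\sigma\ge0,\qquad\sum_{k\in\Delta}\sigma(h-k)\le1\quad(h\in L).\tag{10}$$

If $\pi=\infty$, then $p_{k+c}\,p_k^{\sigma(c)}$ divides $f_{k+c}$ for $k\in H+w$ and $c>0$. So $\sigma(c)=0$, the equation is coprime, and Theorem A(2) finishes the proof.

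Suppose then that $\pi\ne\infty$. We have $H+w=\Delta+\mathbb N(\pi-w)$. Finitely many lines cannot cover a translate of $C$, so $\Delta$ is infinite. We will show that the support of $\sigma$ is too dense for (10) to hold.

For $\zeta\in\mathbb T^r$, let $E_\zeta(t)=\sum_aE_a\zeta^at^{\lambda(a)}$. This polynomial has constant term $1$. Since $0\le\sigma\le1$, the series
$$1/E_\zeta(t)=\sum_c\sigma(c)\zeta^ct^{\lambda(c)}$$
converges for $|t|<1$. So $E_\zeta$ has no zero there. By Jensen's formula, $\log|E_\zeta|$ has mean zero on $|t|=1$. Averaging over $\zeta$ shows that the Boyd–Smyth theorem applies to $E$.

By Lemma 9, the support of $E$ contains $0$ and spans $\mathbb R^r$. Hence $r$ of the $a_j$ are linearly independent. Choose $\zeta\in\mathbb T^r$ at which the corresponding $r$ factors vanish. Then $E_\zeta$ vanishes to order at least $r$ at $t=1$. For some $\varepsilon>0$ and all real $t<1$ close to $1$, it follows that
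$$G(t):=\sum_c\sigma(c)t^{\lambda(c)}\ \ge\ |E_\zeta(t)|^{-1}\ \ge\ \varepsilon(1-t)^{-r}.$$
On the other hand, $C$ has $O(n^r)$ points with $\lambda\le n$. So $\sum_{c\in C}t^{\lambda(c)}\le\kappa(1-t)^{-r}$ for some constant $\kappa$.

Take distinct $k_1,\dots,k_m\in\Delta$ and a common lower bound $k_0\in L$. By (10),
$$G(t)\sum_{j=1}^mt^{\lambda(k_j)}\le t^{\lambda(k_0)}\sum_{c\in C}t^{\lambda(c)}.$$
Letting $t\to1$ gives $m\varepsilon\le\kappa$. This is false for large $m$. ∎

**Proof of Theorem C(2).** The test is clearly necessary. Suppose it is passed. Then $\sigma(c)=0$ for $0<c\le w$. Lemmas 4 and 7 give $\nu_0=\mu_0$. By (4), $\sigma$ is supported in $\{0\}\cup(w+C)$.

If $\pi\neq\infty$, then $E$ is also supported in $\{0\}\cup(w+C)$. By Lemma 9, some point $w+c$ with $c\in C$ lies on an extreme ray. Since $u_i\le w+c$, every $u_i$ lies on that ray. This is impossible for $r\ge2$. Hence $\pi=\infty$.

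If $\sigma(c)\ne0$ for some $c>w$, the mirror image of Lemma 5 gives $\mu_0=\nu_k$ with $k>w$. But $\mu_0(0)=1$, while $\nu_k(0)=0$ because $\pi=\infty$. So $\sigma$ vanishes away from $0$, and (2) gives all three properties. ∎

The test is not sufficient on $\mathbb Z$. The Lyness recurrence $f_nf_{n-2}=1+f_{n-1}$ passes it but has period $5$.

## 7. Two counterexamples

### With torsion, the Laurent property can depend on the domain

Let $R=\mathbb Z[a]$ and $L=\mathbb Z\oplus\mathbb Z/2$. Write $x_n=f_{(n,0)}$ and $y_n=f_{(n,1)}$, and consider
$$x_{n+1}x_{n-1}=y_{n+1}y_{n-1}=P(x_n,y_n),\qquad P(x,y)=1+a(x+y)+xy.$$
The shifts are $(1,0)$, $(1,1)$ and $w=(2,0)$. The polynomial $P$ is irreducible, so all the standing assumptions of [M1] hold.

**Proposition 10.** This equation is Laurent and irreducible on $H=\{n\ge0\}$. It is not Laurent on $H\setminus\{(0,0)\}$.

*Proof.* On the smaller domain the initial values are $y_0,x_1,y_1,x_2$. Set them all equal to $1$, and put $a=2$. Then $y_2=6$, $x_3=y_3=21$ and $y_4=263/3$. So $y_4$ is not a Laurent polynomial over $R$.

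On $H$, put $A_n=R[x_n^{\pm1},y_n^{\pm1},x_{n+1}^{\pm1},y_{n+1}^{\pm1}]$ and $p=P(x_1,y_1)$. Then $x_2=p/x_0$, $y_2=p/y_0$, $x_3=q/x_1$ and $y_3=q/y_1$, where
$$q=1+ap\Big(\frac1{x_0}+\frac1{y_0}\Big)+\frac{p^2}{x_0y_0}.$$
Furthermore,
$$\frac{x_1y_1P(x_3,y_3)}p=1+\frac{q-1}p\big(a(x_1+y_1)+q+1\big).$$
The right side lies in $A_0$ and is congruent to $1$ modulo the proper ideal $(a,p)$. Hence $x_3,y_3,x_4,y_4$ are units at $p$, and $A_3\subset(A_0)_{(p)}$. Also $A_1[1/p]=A_0[1/p]$. By induction and translation, $x_n,y_n\in A_1\cap A_3\subset A_0$ for $n\ge3$.

For $a=-1$ there is the solution $x_n=y_n=(n+t)^2$, with $t$ an indeterminate. At $t=-2$ the initial values are nonzero, $p=0$, and $x_n=y_n\ne0$ for $n\ge3$. So $p$ divides none of these iterates. By induction they are prime or units in $A_1$, hence in $A_1[1/p]=A_0[1/p]$, and hence in $A_0$. ∎

### On $\mathbb Z$, irreducibility can depend on the domain

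Let $R=L=\mathbb Z$, and consider
$$g_n+g_{n-2}+g_{n-4}=0,\qquad g_n=\frac{f_nf_{n-6}}{f_{n-3}}.$$
As an equation for $f$, this is of type (A), with $w=10$ and $C=\{0,2,3,4,\dots\}$. Again the standing assumptions of [M1] hold.

**Proposition 11.** This equation is Laurent and irreducible on $\mathbb N$, but it is not irreducible on $C$.

*Proof.* On $\mathbb N$, the elements $g_6,\dots,g_9$ are units, $g_{10}$ and $g_{11}$ are distinct primes, and $g_{n+6}=g_n$. So each $f_n$ is a unit times powers of these two primes. The exponent of $g_{10}$ has generating function
$$\frac{z^{10}}{(1-z^6)(1-z^3+z^6)}=\frac{z^{10}+z^{13}+z^{16}}{1-z^{18}}.$$
For $g_{11}$, multiply by $z$. The two series have coefficients in $\{0,1\}$ and disjoint supports. This proves the first claim.

On $C$, the boundary is $\{0,2,3,\dots,9,11\}$, so $g_6,g_8,g_9,g_{11}$ are monomials. Here $f_{13}=(g_6+g_8)(g_9+g_{11})/f_4$ is reducible. ∎

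## 8. The Laurent property is undecidable

Inequalities between power series in this section are coefficientwise. Call $T=\sum T_az^a\in\mathbb Z[z_1,\dots,z_n]$ *admissible* if:

* $T(0)=1$, and each monomial $z_i$ has nonzero coefficient;
* some monomial $z^d$ has coefficient $1$ and is divisible by every monomial of $T$.

For admissible $T$, consider on $L=\mathbb Z^n\oplus\mathbb Ze$ the equation
$$g_hg_{h-2e}=1+g_{h-e},\qquad g_h=\prod_af_{h-a}^{T_a}.\tag{11}$$
It is of type (E), with $C=\mathbb N^{n+1}$ and $w=d+2e$. Its $\Phi$ is irreducible, because $f_{h-e}$ has exponent $1$ in $g_{h-e}$.

**Lemma 12.** Equation (11) is Laurent if and only if $1/T\ge0$.

*Proof.* Work on $H=C-w$, and let $\nu$ be the valuation of $f_0\doteq1+g_{-e}$. By Theorem B, $\nu(h)=\sigma(h)$ on $H$.

Replacing $f_{a-2e},f_{a-e}$ by $g_{a-2e},g_{a-e}$, for all $a\in\mathbb N^n$, is a unitriangular monomial change of the initial variables. On each line $a+\mathbb Ze$, the values of $g$ from $a-2e$ onwards repeat the Lyness cycle
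$$x,\quad y,\quad\frac{1+y}x,\quad\frac{1+x+y}{xy},\quad\frac{1+x}y,$$
with independent variables $x,y$ for different lines. So for $h\in C$, the value $\nu(g_h)$ is $1$ if $h\in5\mathbb Ne$ and $0$ otherwise. This says that
$$T(z)\sum_c\sigma(c)z^c=\frac1{1-z^{5e}}.$$
Since $T$ does not involve the variable $z^e$, Corollary 6 gives the result. ∎

**Proof of Theorem D.** By Matiyasevich's nine unknowns theorem (see [J]), it is undecidable whether a polynomial $D\in\mathbb Z[n_1,\dots,n_9]$ has a zero in $\mathbb N^9$. Given $D\neq 0$, compute the polynomial $V$ defined by
$$\sum_{n\in\mathbb N^9}(2D(n)^2-1)z^n=\frac V\Pi,\qquad\Pi=\prod_{i=1}^9(1-z_i)^{2\deg D+1}.$$
Then $V/\Pi\ge0$ if and only if $D$ has no zero. Let $W$ be obtained from $V$ by replacing each coefficient by three times its absolute value. Put
$$T_1=\Pi\,(1-tV)(1-t^2W^2)(1-t^3W^3).$$

Let $c_j$ be the number of ways to write $j=2\alpha+3\beta$ with $\alpha,\beta\in\mathbb N$. The coefficient of $t^j$ in $1/T_1$ is
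$$\Pi^{-1}\sum_{i=0}^jc_{j-i}W^{j-i}V^i.$$
For $j=0$ this is $1/\Pi\geq0$, and for $j=1$ it is $V/\Pi$.

For $j\ge2$ we have $c_j\ge1$. Since $c_l-\lfloor l/6\rfloor\in\{0,1\}$ for every $l$, we get $c_{j-i}\le c_j+1\le2c_j$. The sum is therefore at least
$$c_jW^j\Big(1-2\sum_{i\ge1}3^{-i}\Big)=0.$$
Thus $1/T_1\ge0$ if and only if $D$ has no zero.

Choose a monomial $\mathfrak m$ in $z,t$ that is divisible by every monomial of $T_1$, and put
$$T=(T_1-s\mathfrak m)(1-s).$$
This polynomial in $11$ variables is admissible. Its top term is $s^2\mathfrak m$, and the coefficients of $z_i$, $t$ and $s$ are $-(2\deg D+1)$, $1-2D(0)^2$ and $-1$. From
$$\frac1T=\frac1{1-s}\sum_{j\ge0}\frac{s^j\mathfrak m^j}{T_1^{\,j+1}}$$
we see that $1/T\ge0$ if and only if $1/T_1\ge0$. By Lemma 12, equation (11) on $\mathbb Z^{12}$ is Laurent if and only if $D$ has no zero in $\mathbb N^9$. ∎
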